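\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}

\title{Local twistors and conformally Einstein anti-self-dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moy's theorem that an anti-self-dual conformal structure with non-vanishing Weyl invariants $I$ and $J$ is locally conformally Einstein exactly when its Bailey--Eastwood invariant is zero. The proof is read off from the structure equation of the local twistor connection, in a splitting where the curvature has only one non-zero block. It uses neither the Bach tensor nor any result on Einstein--Weyl spaces. We then show that the hypothesis on $J$ can be omitted.
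\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article concerns the local problem of recognising, from its curvature, whether an anti-self-dual (ASD) four-dimensional metric can be rescaled to an Einstein metric.

\subsection*{The conformal C-space equation}
An Einstein metric has divergence-free Weyl tensor. For a conformally related metric this becomes the \textit{conformal C-space equation}, a linear algebraic equation for a $1$-form $U$. Kozameh, Newman and Tod \cite{KNT85} combined it with the vanishing of the Bach tensor to characterise generic conformally Einstein spacetimes, and Gover and Nurowski \cite{GN06} treated arbitrary dimensions. Riemannian four-manifolds on which the equation has a solution were studied by Gover and Nagy \cite{NG}.

For an ASD metric, eliminating $U$ leaves the third-order invariant of Bailey and Eastwood \cite{BE90}. Moy \cite[Theorem 3.4]{Moy} recently proved, for holomorphic metrics, that this is the only obstruction when the quadratic and cubic Weyl invariants $I$ and $J$ are non-zero. That proof has three stages. A divergence of the C-space equation and the Ricci identities remove the ASD part of $dU$. A different derivative of the equation, together with the Bach-flatness of ASD metrics, shows that $U$ defines an Einstein--Weyl structure. A theorem of Calderbank \cite{Cal} on such structures then removes the self-dual part of $dU$.

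\subsection*{A proof by local twistors}
In \S\ref{calculus} we recall the local twistor connection. A solution $U$ is the same thing as a splitting of the twistor bundle in which the curvature is block diagonal. In \S\ref{main} we use this to prove Moy's theorem without expanding any derivative of the Weyl spinor. The Bianchi identity makes the Schouten tensor of the splitting skew in its two unprimed indices. Its derivative is then skew in three, and so vanishes. A parallel tensor is annihilated by curvature, and this forces it to be pure trace. The closedness of $U$ and the Einstein equation follow together. In \S\ref{degenerate}, which is not needed for Moy's theorem, we remove the assumption $J\neq0$.

Several ingredients have antecedents. Dunajski and Tod \cite{DT14} applied local twistors to the existence of Ricci-flat scales. The Bach tensor is the Yang--Mills current of the twistor connection \cite{Mer}, and the Bianchi identity of this connection is used in \cite[\S8]{Moy} to generalise Bach-flatness. Our identity $p\wedge W=0$ appears in tensor form in \cite[Proposition 2.1]{NG}. The idea of finishing with a commutator that is quadratic in $dU$ comes from Calderbank's theorem, as explained in \cite[\S3]{Moy}. Here it is applied to a parallel tensor, and reduces to one contraction of $2\times2$ matrices.

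\section{Calculus of local twistors}\label{calculus}
Let $(X,[g])$ be a holomorphic ASD conformal structure. All statements are local, and we take $X$ to be a small coordinate ball. We fix a metric $g$ in the class and use the spinor conventions of \cite{PR}. Thus $TX=S\otimes S'$ and $g_{AA'BB'}=\epsilon_{AB}\epsilon_{A'B'}$. We write $\nabla_{AA'}$ for the Levi-Civita connection, $\Psi_{ABCD}$ for the totally symmetric Weyl spinor, and $P_{AA'BB'}=\Phi_{ABA'B'}-\Lambda\epsilon_{AB}\epsilon_{A'B'}$ for the Schouten tensor. The metric is Einstein when $P$ is a multiple of $g$.

For an arbitrary $1$-form $U$, put
\begin{align}
Q_{AA'BB'}&:=P_{AA'BB'}-\nabla_{AA'}U_{BB'}+U_{AB'}U_{BA'},\label{Q}\\
Y_{ABCA'}&:=\nabla_{DA'}\Psi_{ABC}{}^{D}+U_{DA'}\Psi_{ABC}{}^{D}.\label{Y}
\end{align}
If $U=d\log\Omega$, the usual rescaling formulae \cite[\S6.8]{PR} say that $Q$ is the Schouten tensor of $\Omega^2g$, and that $\Omega^{-1}Y$ is the divergence of its Weyl spinor. The conformal C-space equation is $Y=0$.

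The \textit{local twistor connection} on $S\oplus S'^*$ is
\begin{align}\label{connection}
D_{AA'}\begin{bmatrix}\sigma^B\\ \mu_{B'}\end{bmatrix}
=\begin{bmatrix}\nabla_{AA'}\sigma^B+\delta_A{}^B\mu_{A'}\\ \nabla_{AA'}\mu_{B'}-P_{AA'BB'}\sigma^B\end{bmatrix}.
\end{align}
For any ASD metric its curvature is given by the textbook formula \cite[\S6.9]{PR}
\begin{align}\label{curvature}
[D_{AA'},D_{BB'}]\begin{bmatrix}\sigma^C\\ \mu_{C'}\end{bmatrix}
=\epsilon_{A'B'}\begin{bmatrix}\Psi_{ABD}{}^C\sigma^D\\ -(\nabla_{EC'}\Psi_{ABD}{}^E)\sigma^D\end{bmatrix}.
\end{align}
This records the decomposition of the Riemann tensor into its Weyl and Schouten parts, and the fact that the Cotton tensor is the divergence of the Weyl tensor.

Choose normalised spin frames, let $\theta=(\theta^{AA'})$ be the corresponding coframe, and change the splitting by using $\mu_{A'}-U_{AA'}\sigma^A$ as the second component. Substitution in (\ref{connection}) gives the connection matrix, in $2\times2$ blocks,
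\begin{align}\label{matrix}
\omega=\begin{bmatrix}a&\theta\\ p&b\end{bmatrix},\qquad p_{B'B}=-Q_{AA'BB'}\theta^{AA'}.
\end{align}
Here $a^B{}_C$ and $b_{B'}{}^{C'}$ are the Levi-Civita connection forms of $S$ and $S'^*$, plus $\theta^{BA'}U_{CA'}$ and $-U_{AB'}\theta^{AC'}$ respectively. In particular $\tr a=-\tr b$. The curvature is tensorial, so (\ref{curvature}) becomes
\begin{align}\label{structure}
F=\begin{bmatrix}
da+a\wedge a+\theta\wedge p& d\theta+a\wedge\theta+\theta\wedge b\\
dp+p\wedge a+b\wedge p& db+b\wedge b+p\wedge\theta
\end{bmatrix}
=\begin{bmatrix}W&0\\ -Y_{ABDC'}\Sigma^{AB}&0\end{bmatrix},
\end{align}
where $W^C{}_D=\Psi_{ABD}{}^C\Sigma^{AB}$ and the $\Sigma^{AB}=\frac12\epsilon_{A'B'}\theta^{AA'}\wedge\theta^{BB'}$ are ASD $2$-forms.

We denote by $\mathcal D$ the connections defined by $a$ and $b$, extended to duals and tensor products. The upper right block of (\ref{structure}) says that $\mathcal D$ is torsion-free on $TX$.

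\section{Einstein scales for generic anti-self-dual metrics}\label{main}
\begin{defn}[Weyl invariants]
Regard $\Psi_{AB}{}^{CD}$ as an endomorphism $\Psi$ of $\odot^2S^*$, and set $I=\tr\Psi^2$ and $J=\tr\Psi^3$.
\end{defn}
Since $\Psi$ is trace-free, its characteristic polynomial is $t^3-\frac12It-\frac13J$. It is therefore invertible exactly where $J\ne0$.

\begin{prop}\label{key}
Let $g$ be ASD with $J\neq0$, and let $U$ be a $1$-form for which $Y=0$. Then $Q$ is a multiple of $g$.
\end{prop}
\begin{proof}
The only non-zero block of $F$ is $W$, so the lower left block of the Bianchi identity $dF+\omega\wedge F-F\wedge\omega=0$ is
\begin{align}
p\wedge W=0.
\end{align}
The wedge product of a $1$-form with an ASD $2$-form is, up to sign, the Hodge dual of their contraction. Hence $\Psi_{CD}{}^{AB}Q_{AA'BB'}=0$. As $\Psi$ is invertible, $Q$ is skew in $A,B$:
\begin{align}\label{q}
Q_{AA'BB'}=\epsilon_{AB}\,q_{A'B'}.
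\end{align}

The lower left block of (\ref{structure}) says that the $T^*X$-valued $1$-form $p$ has zero covariant exterior derivative. Since $\mathcal D$ is torsion-free, this means
\begin{align}
\mathcal D_{AA'}Q_{BB'CC'}=\mathcal D_{BB'}Q_{AA'CC'}.
\end{align}
The left side is skew in $B,C$ and the right side is skew in $A,C$. So $\mathcal DQ$ is skew in all three unprimed indices. Since $S$ has rank two, $\mathcal DQ=0$.

Thus $Q$ is annihilated by the curvature of $\mathcal D$ on $\wedge^2S^*\otimes S'^*\otimes S'^*$. The curvature on $S'^*$ is $R:=db+b\wedge b$, and that on $\wedge^2S^*$ is $-d\tr a=\tr R$. Therefore
\begin{align}\label{annihilate}
(\tr R)\,q_{A'B'}+R_{A'}{}^{C'}q_{C'B'}+R_{B'}{}^{C'}q_{A'C'}=0.
\end{align}
The lower right block of (\ref{structure}) gives $R_{B'}{}^{C'}=q_{A'B'}\,\epsilon_{AB}\theta^{AA'}\wedge\theta^{BC'}$. Take any spinor $\pi^{A'}$ at a point and put $f=q_{A'B'}\pi^{A'}\pi^{B'}$. On the pair of vectors $o^A\pi^{A'}$, $\frac12\iota^A\pi^{A'}$, where $\epsilon_{AB}o^A\iota^B=1$, the $2$-form $R$ takes the value
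\begin{align}
R_{B'}{}^{C'}=\pi^{A'}q_{A'B'}\pi^{C'},\qquad\text{so that}\qquad \tr R=f,\quad \pi^{B'}R_{B'}{}^{C'}=f\pi^{C'}.
\end{align}
Contracting (\ref{annihilate}) with $\pi^{A'}\pi^{B'}$ now gives $3f^2=0$. As $\pi^{A'}$ was arbitrary, $q_{A'B'}$ is a multiple of $\epsilon_{A'B'}$, and (\ref{q}) is a multiple of $g$.
\end{proof}

To obtain Moy's criterion, it remains only to eliminate $U$, as in \cite{BE90}.

\begin{thm}[{\cite[Theorem 3.4]{Moy}}]\label{generic}
A holomorphic ASD conformal structure with $I\ne0$ and $J\ne0$ locally contains an Einstein metric if and only if the Bailey--Eastwood invariant
\begin{align}\label{BE}
K_{ABCA'}:=\frac I2\nabla^E{}_{A'}\Psi_{ABCE}-\Psi^{FGH}{}_D(\nabla_{EA'}\Psi_{FGH}{}^E)\Psi_{ABC}{}^D
\end{align}
vanishes.
\end{thm}
\begin{proof}
The spinor $\Psi_{ABCD}\Psi^{ABC}{}_E$ is skew in $D,E$, so $\Psi_{ABCD}\Psi^{ABCE}=\frac12I\delta_D{}^E$. Contracting (\ref{Y}) with $\Psi^{ABC}{}_E$ therefore shows that the only possible solution of $Y=0$ is
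\begin{align}\label{U}
U_{DA'}=\frac2I\,\Psi^{FGH}{}_D\nabla_{EA'}\Psi_{FGH}{}^E.
\end{align}
For this $U$ we have $K=-\frac12IY$. Hence $K=0$ if and only if $Y=0$ has a solution.

If $\Omega^2g$ is Einstein, its Weyl spinor is divergence-free, so $U=d\log\Omega$ is a solution. Conversely, if $U$ is a solution, then $Q$ is a multiple of $g$ by Proposition \ref{key}. The part of (\ref{Q}) that is skew under $AA'\leftrightarrow BB'$ then reads $dU=0$, so $U=d\log\Omega$ for some $\Omega$. The metric $\Omega^2g$ has Schouten tensor $Q$ and is therefore Einstein.
\end{proof}

\section{Zeros of the cubic invariant}\label{degenerate}
The C-space equation itself prevents $J$ from vanishing identically when $I\neq0$. For Lorentzian vacuum metrics this observation is due to Brans \cite{Brans}, and a Riemannian version for conformal C-spaces is \cite[Proposition 4.1]{NG}. The same Goldberg--Sachs type argument applies to holomorphic metrics.

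\begin{lemma}\label{dense}
Let $g$ be ASD with $I\ne0$. If $Y=0$ has a solution, then $J\neq0$ on a dense open set.
\end{lemma}
\begin{proof}
Suppose that $J=0$ on an open set. There, zero is a simple eigenvalue of the self-adjoint endomorphism $\Psi$, so its kernel is a non-null line. Locally this line is spanned by $o_{(A}\iota_{B)}$ for a spin frame with $o_A\iota^A=1$. Then $\Psi_{ABCD}\iota^Co^D=0$, which means
\begin{align}
\Psi_{ABCD}=\Psi_0\,\iota_A\iota_B\iota_C\iota_D+\Psi_4\,o_Ao_Bo_Co_D,\qquad 2\Psi_0\Psi_4=I\ne0.
\end{align}
Contract $Y_{ABCA'}=0$ with $\iota^A\iota^Bo^C$. The term containing $U$ drops out, and the Leibniz rule leaves
\begin{align}\label{shear}
\Psi_4\,o_C\,o^D\nabla_{DA'}o^C=0.
\end{align}

We now use the top row of (\ref{structure}) in this spin frame and in the original splitting, so that $a$ is the Levi-Civita connection form and $a^1{}_0=o_C\nabla o^C$. By (\ref{shear}), $a^1{}_0$ lies in the ideal $\mathcal I$ generated algebraically by $\theta^{10'}$ and $\theta^{11'}$. The upper right block then gives $d\theta^{1A'}\in\mathcal I$, so $d\mathcal I\subset\mathcal I$. The upper left block gives
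\begin{align}
-\Psi_0\,\theta^{00'}\wedge\theta^{01'}=W^1{}_0=da^1{}_0+a^1{}_0\wedge(a^0{}_0-a^1{}_1)+\theta^{1A'}\wedge p_{A'0}\in\mathcal I.
\end{align}
Hence $\Psi_0=0$, a contradiction.
\end{proof}

\begin{thm}\label{strong}
A holomorphic ASD conformal structure with $I\neq0$ locally contains an Einstein metric if and only if the invariant \textup{(\ref{BE})} vanishes.
\end{thm}
\begin{proof}
In Theorem \ref{generic}, the assumption on $J$ served only to show that $Q$ is a multiple of $g$ when $Y=0$. By Lemma \ref{dense} and Proposition \ref{key} this holds on a dense set, and so everywhere by continuity.
\end{proof}

\begin{rem}
The proofs also apply to smooth ASD metrics of Riemannian or split signature, using complex spinors. The $1$-form \textup{(\ref{U})} is then real, being the unique solution of a real tensor equation, so $\Omega$ may be taken real.
\end{rem}

\section{Conclusion}
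For ASD metrics with $I\neq0$, the third-order condition $K=0$ decides the local conformal-to-Einstein problem. In particular it can replace the fourth-order conditions of \cite{GN06}, stated in \cite[Theorem 3.5]{Moy} for metrics on which $J$ may vanish. Some restriction on the Weyl spinor has to remain: in \cite[Example 3.7]{Moy} one has $I=J=0$, and the conformal C-space equation has a unique solution, which is not closed.

\begin{thebibliography}{99}
\bibitem{BE90} T. N. Bailey and M. G. Eastwood, \textit{Self-dual manifolds need not be locally conformal to Einstein}, Twistor Newsletter \textbf{31} (1990).
\bibitem{Brans} C. H. Brans, \textit{Some restrictions on algebraically general vacuum metrics}, J. Math. Phys. \textbf{16} (1975), 1008--1010.
\bibitem{Cal} D. M. J. Calderbank, \textit{The Faraday 2-form in Einstein-Weyl geometry}, Math. Scand. \textbf{89} (2001), 97--116.
\bibitem{DT14} M. Dunajski and P. Tod, \textit{Self-dual conformal gravity}, Comm. Math. Phys. \textbf{331} (2014), 351--373. arXiv:1304.7772.
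\bibitem{NG} A. R. Gover and P.-A. Nagy, \textit{Four-dimensional conformal C-spaces}, Q. J. Math. \textbf{58} (2007), 443--462. Numbering as in arXiv:math/0701512.
\bibitem{GN06} A. R. Gover and P. Nurowski, \textit{Obstructions to conformally Einstein metrics in $n$ dimensions}, J. Geom. Phys. \textbf{56} (2006), 450--484. arXiv:math/0405304.
\bibitem{KNT85} C. N. Kozameh, E. T. Newman and K. P. Tod, \textit{Conformal Einstein spaces}, Gen. Relativity Gravitation \textbf{17} (1985), 343--352.
\bibitem{Mer} S. A. Merkulov, \textit{A conformally invariant theory of gravitation and electromagnetism}, Class. Quantum Grav. \textbf{1} (1984), 349--354.
\bibitem{Moy} T. Moy, \textit{Conformally Einstein anti-self-dual spaces and their generalisations}, arXiv:2608.17847 (2026).
\bibitem{PR} R. Penrose and W. Rindler, \textit{Spinors and space-time}, Vols.~1 and 2, Cambridge University Press, 1984 and 1986.
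\end{thebibliography}

\end{document}
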